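\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}

\newcommand{\RR}{\mathscr{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ah}{\mathcal{A}_{\mathrm{harm}}}
\newcommand{\Dh}{\mathcal{D}_{\mathrm{harm}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Scattering across arbitrary compact sets]{Scattering on Riemann surfaces across arbitrary compact sets: unitarity, completeness and extremal distance}
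\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schippers and Staubach showed that harmonic one-forms which share boundary values along a complex of quasicircles, one side of which is connected, are related by a unitary matrix of Schiffer operators. We find the exact range of this theorem, replacing the curves by an arbitrary compact proper subset of the surface. The scattering equation always holds. The matrix is unitary if and only if the set has zero area. Every incoming datum is attained if and only if the paths which meet the set finitely often have full modulus in every rectangle; otherwise the defect is infinite-dimensional. The last condition holds for rectifiable curves and for Jordan curves bounding H\"older domains, but fails for a conformally removable Jordan curve. We also show that the strict bound on the generalized period map characterizes quasidisks.
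\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let a compact Riemann surface $\RR$ be separated into pieces $\Sigma_1$ and $\Sigma_2$ by a finite union $\Gamma$ of disjoint Jordan curves. In \cite{SS2}, E.~Schippers and W.~Staubach consider \emph{compatible triples}. These consist of $L^2$ harmonic one-forms $\alpha_k+\ov\beta_k$ on $\Sigma_k$ with the same boundary values, and a harmonic form $\xi+\ov\eta$ on $\RR$ which fixes their cohomology. Their main result \cite[Theorems 3.24, 3.25]{SS2} is that if the curves are quasicircles and $\Sigma_2$ is connected, then
\begin{equation}\label{eq:three}
\begin{pmatrix}\ov\beta_1\\ \ov\beta_2\\ \xi\end{pmatrix}
=\begin{pmatrix}
-\ov{\mathbf T}_{1,1}&-\ov{\mathbf T}_{2,1}&\ov{\mathbf R}_1\\
-\ov{\mathbf T}_{1,2}&-\ov{\mathbf T}_{2,2}&\ov{\mathbf R}_2\\
\mathbf S_1&\mathbf S_2&0\end{pmatrix}
\begin{pmatrix}\alpha_1\\ \alpha_2\\ \ov\eta\end{pmatrix}
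\end{equation}
and the matrix is unitary. Here $\mathbf T_{j,k}$ and $\mathbf S_k$ are Schiffer operators and $\mathbf R_k$ is restriction. The proof uses the calculus developed in \cite{SS1}. Both hypotheses enter through overfare, the operator taking a harmonic function on one side to the harmonic function on the other side with the same boundary values.

The purpose of this paper is to determine what is really needed of $\Gamma$. We treat overfare as a relation instead of an operator. This makes sense for every compact set $\Gamma\neq\RR$, and for quasicircles our definitions reduce to those of \cite{SS2}.

\subsection{Unitarity and completeness}
We first show that the scattering equation holds for \emph{every} compact $\Gamma\ne\RR$, and that the matrix is unitary if and only if $\Gamma$ has zero area (Theorem \ref{th:unitary}).

This leaves open whether the matrix describes the overfare process, since there might be few compatible triples. Call the scattering \emph{complete} if every vector in the domain of the matrix comes from a compatible triple. Our main result, Theorem \ref{th:complete}, is that the scattering is complete if and only if
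\[
\Mod\{\text{paths crossing $Q$ which meet $\Gamma$ finitely often}\}
=\Mod\{\text{paths crossing $Q$}\}
\]
for every coordinate rectangle $Q$. We call such sets \emph{finitely negligible}. For them, the scattering equation is equivalent to compatibility, and also to pointwise overfare. For all other sets the attainable data have infinite codimension, and pointwise overfare is not described by any operator at all.

Rectifiable curves and Jordan curves with a H\"older domain on one side are finitely negligible. So the whole theorem holds for these, and in particular for quasicircles, with no connectivity assumption (Corollary \ref{co:curves}). One might expect the right condition to be conformal removability. This is false: Theorem \ref{th:example} gives a Jordan curve of $\sigma$-finite length for which the scattering is incomplete.

Finally, we identify a place where quasicircles cannot be dispensed with. The period map $\mathbf\Upsilon$ of \cite{SS2} always has norm at most one. For Jordan curves, the norm is less than one exactly when $\Sigma_1$ is a union of quasidisks (Theorem \ref{th:period}).

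\subsection{Grunsky operators and removable sets}
On the sphere, the link between Grunsky-type norm identities and zero area is classical; see \cite{BS,TT} and the survey \cite{SSsurvey}. A.~Baranov and H.~Hedenmalm \cite{BH} derive the Grunsky inequalities from the unitarity of the Beurling transform. Our proof of Theorem \ref{th:unitary} carries this idea to compact surfaces.

The model for Theorem \ref{th:complete} is the theory of sets negligible for extremal distance, due to L.~Ahlfors and A.~Beurling \cite{AB}, in which paths must avoid the set. D.~Ntalampekos \cite{N1} introduced the class of CNED sets, in which countably many intersections are allowed. He recently proved that compact CNED sets are exactly the sets removable for continuous $W^{1,2}$ functions \cite{N2}. Theorem \ref{th:example} shows that the condition governing scattering is strictly stronger, even for Jordan curves.

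We borrow three techniques from this subject. The variational argument in a rectangle goes back to L.~I.~Hedberg \cite{H}. The passage from an admissible metric to a distance function is standard, and is also the starting point of \cite{N2}. The detours in Section \ref{se:curves} follow P.~Jones and S.~Smirnov \cite{JS} and Ntalampekos \cite{N1}.

\subsection{Outline}
Section \ref{se:prelim} defines agreement of boundary values on a compact set and compares it with the conformally non-tangential (CNT) boundary values of \cite{SS2}. Section \ref{se:scattering} contains the theorems on unitarity and completeness, followed by the examples. Section \ref{se:period} treats the period map.

\section{Preliminaries}\label{se:prelim}

\subsection{About this section}
We fix notation and record the standard facts that will be used. Throughout the paper, $\RR$ is a connected compact Riemann surface with a smooth conformal metric, $\Gamma\subsetneq\RR$ is compact, and $\Sigma=\RR\setminus\Gamma$. Forms on $\Sigma$ are extended by zero to $\RR$. We write $d_\Sigma u$ for the differential of $u|_\Sigma$, extended in this way.

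\subsection{Spaces of forms}
For an open set $U$, let $\A(U)$ and $\Ah(U)=\A(U)\oplus\ov{\A(U)}$ be the spaces of holomorphic and harmonic $L^2$ one-forms. The inner product is $\iint\omega_1\wedge\ast\ov\omega_2$. Let $\Dh(U)$ be the space of harmonic functions with $dh\in L^2$. The $L^2$ forms on $\RR$ split by type as $L^{1,0}\oplus L^{0,1}$. Put
\[
B=dW^{1,2}(\RR),\qquad
Z=\Big\{\omega\in L^2:\iint dv\wedge\omega=0\ \text{ for all }v\in C^\infty(\RR)\Big\},
\]
and let $B_0\subseteq B$ be the closure of $dC_c^\infty(\Sigma)$. We have the orthogonal Hodge decompositions
\begin{equation}\label{eq:hodge}
Z=B\oplus\Ah(\RR),\qquad L^{1,0}=\partial W^{1,2}(\RR)\oplus\A(\RR).
\end{equation}
For $v\in W^{1,2}(\RR)$ and $\omega\in Z$, density of smooth functions gives $\iint dv\wedge\omega=0$. Taking $\omega=d\ov v$ yields
\begin{equation}\label{eq:balance}
\|\partial v\|=\|\ov\partial v\|.
\end{equation}

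\begin{lemma}\label{le:area}
If $1_\Gamma\,dv\in Z$ for every $v\in C^\infty(\RR)$, then $\Gamma$ has zero area.
\end{lemma}
\begin{proof}
We have $\iint_\Gamma d\phi\wedge dv=0$ for all smooth $\phi$ and $v$. Take $\phi$ supported in a chart, and $v$ equal to a coordinate function near its support. This shows that $1_\Gamma$ has zero distributional gradient. So it is constant almost everywhere, and it vanishes on $\Sigma$.
\end{proof}

\subsection{Paths and precise functions}
Paths $\gamma:[0,\ell]\to\RR$ are rectifiable and parametrized by arc length; $\ell=0$ is allowed. A Borel function $\rho\ge0$ is admissible for a family of paths if $\int_\gamma\rho\,ds\geq1$ for each member. The modulus of the family is the infimum of $\iint\rho^2$ over admissible $\rho$. It is conformally invariant, so in a chart we use the Euclidean metric. ``Almost every path'' means every path outside a family of modulus zero. A family has modulus zero if and only if some $\rho\in L^2$ has infinite integral over all its members.

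Let $X$ be a compact smooth surface, possibly with boundary. An everywhere defined, finite function $u$ on $X$ is \emph{precise} if there is a Borel function $\rho\in L^2$ with
\begin{equation}\label{eq:ug}
|u(\gamma(\ell))-u(\gamma(0))|\le\int_\gamma\rho\,ds
\end{equation}
for all paths $\gamma$. A set is \emph{polar} if it has zero outer logarithmic capacity in charts. We use the following facts, applied to real and imaginary parts when necessary.
\begin{enumerate}
\item[(P1)] Every element of $W^{1,2}(X)$ has a precise representative. A real precise function $u$ is measurable, belongs to $W^{1,2}(X)$, and has $|\nabla u|\le\rho$ almost everywhere. Along almost every path, \eqref{eq:ug} holds with $|\nabla u|$ in place of $\rho$.
\item[(P2)] Almost every non-constant path avoids a given polar set. If $u$ is precise and $u'=u$ almost everywhere, then $u'$ is precise if and only if $u'=u$ outside a polar set.
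\item[(P3)] Every point outside a polar set is a Lebesgue point of a given precise function.
\item[(P4)] If $g\in L^2(\mathbb C)$ has compact support, then $\iint|g(z)|\,|z-p|^{-1}dA(z)<\infty$ for $p$ outside a polar set.
\end{enumerate}
For (P1)--(P3) see \cite[Chapters 5--9]{HKST}; the measurability statement is from \cite{JJRRS}. For (P4) see \cite[Chapter 2]{AH}.

\begin{definition}
Let $\F$ be the family of paths $\gamma$ in $\RR$ for which $\gamma^{-1}(\Gamma)$ is finite. Let $\N$ be the space of functions $u:\RR\to\mathbb C$ for which some Borel $\rho\in L^2$ satisfies \eqref{eq:ug} for all $\gamma\in\F$.
\end{definition}

The space $\N$ contains the precise functions. It is closed under conjugation, under truncation of real functions, and under multiplication of bounded elements by smooth functions. Applying (P1) on closed disks in $\Sigma$, we see that each $u\in\N$ lies in $W^{1,2}_{\mathrm{loc}}(\Sigma)$ and has $d_\Sigma u\in L^2$. Note also that $u$ is continuous along each $\gamma\in\F$ of finite $\rho$-length.

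\subsection{Boundary values of harmonic functions}
A non-constant path \emph{lands} on $\Gamma$ if $\gamma([0,\ell))\subseteq\Sigma$ and $\gamma(\ell)\in\Gamma$.

\begin{definition}
A function $h\in\Dh(\Sigma)$ is \emph{matched} if there is a function $h^*:\Gamma\to\mathbb C$ such that $h(\gamma(t))\to h^*(\gamma(\ell))$ as $t\to\ell$, for almost every path landing on $\Gamma$. We set
\[
M=\{dh: h\text{ is matched}\},\qquad H=M\cap\A(\Sigma).
\]
\end{definition}

Thus the boundary value of a matched function does not depend on the side from which it is taken.

\begin{lemma}\label{le:matched}
\begin{enumerate}
\item A matched function $h$, extended by $h^*$, belongs to $\N$.
\item If $u\in\N$ agrees almost everywhere on $\Sigma$ with a harmonic function $h$, then $h$ is matched. In particular, an element of $W^{1,2}(\RR)$ which is harmonic on $\Sigma$ is matched.
\item $d_\Sigma\N=M+B_0$.
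\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\rho=1_\Sigma|\nabla h|+\rho_0$, where $\rho_0\in L^2$ has infinite integral over the exceptional landing paths. A path in $\F$ splits into finitely many subpaths, each meeting $\Gamma$ in at most one endpoint. If its $\rho$-length is finite, none of these is exceptional, and \eqref{eq:ug} holds for each.

(2) By (P2), $u=h$ on $\Sigma$ outside a polar set. Almost every landing path avoids that set and has finite $\rho$-length. So we may take $h^*=u|_\Gamma$.

(3) Elements of $B_0$ vanish almost everywhere on $\Gamma$, so they have the form $dv=d_\Sigma v$ with $v$ precise. With (1), this gives $M+B_0\subseteq d_\Sigma\N$. Conversely, given $u\in\N$, let $dv$ be the orthogonal projection of $d_\Sigma u$ to $B_0$. Then $u-v\in\N$ is weakly harmonic on $\Sigma$, and we apply Weyl's lemma and (2).
\end{proof}

Suppose for the moment that $\Gamma$ is a finite union of disjoint Jordan curves. By Carath\'eodory's theorem, $\Sigma$ is the interior of a compact bordered Riemann surface $X$, possibly disconnected. The inclusion extends to a continuous map $\pi:X\to\RR$, and over each curve lie two border circles, each mapped homeomorphically. The CNT boundary values of $h$ are its non-tangential limits on $\partial X$. They are regarded as defined up to polar subsets of $\partial X$.

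\begin{proposition}\label{pr:CNT}
Let $\Gamma$ be a finite union of disjoint Jordan curves. Then $h\in\Dh(\Sigma)$ is matched, with boundary function $h^*$, if and only if its CNT boundary values equal $h^*\circ\pi$ outside a polar subset of $\partial X$.
\end{proposition}
\begin{proof}
Give $X$ a smooth conformal metric which is Euclidean in collar coordinates $r\le|z|\le1$. On $\Sigma$, write its length element as $\lambda\,ds$. Since $h\in W^{1,2}(X)$, (P1) and (P2) give a precise function $\tilde h$ on $X$ which equals $h$ on $\Sigma$. Let $\tilde\rho$ satisfy \eqref{eq:ug} for $\tilde h$.

At a Lebesgue point $p\in\partial X$, the mean value property on the disks of centre $z$ and radius $(1-|z|)/2$ shows that $h(z)\to\tilde h(p)$ non-tangentially. So by (P3), $\tilde h|_{\partial X}$ represents the CNT boundary values.

Assume that $\tilde h=h^*\circ\pi$ on $\partial X$ outside a polar set. By (P2) we may choose $\tilde h$ and $\tilde\rho$ so that this holds on all of $\partial X$. The function $(\tilde\rho+1)\lambda$ is in $L^2(\Sigma)$, so it has finite integral along almost every landing path. Such a path has finite length in $X$, hence an endpoint in $\partial X$, and $\tilde h$ is continuous along it. Therefore $h$ is matched.

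Conversely, let $h$ be matched and take $\rho$ from Lemma \ref{le:matched}(1). Then $g=(\rho+1)/\lambda+\tilde\rho$ is in $L^2(X)$. By (P4) and integration in polar coordinates, every $p\in\partial X$ outside a polar set is the endpoint of a straight segment in the collar along which $g$ is integrable. The image of this segment is a rectifiable landing path of finite $\rho$-length. Along it, $h$ tends both to $h^*(\pi(p))$ and to $\tilde h(p)$.
\end{proof}

\subsection{Schiffer operators}
Let $\mathscr G$ be Green's function of $\RR$. As in \cite[Section 2.9]{SS2}, the Schiffer kernel is $L_\RR=\frac1{\pi i}\partial_z\partial_w\mathscr G$. It is holomorphic off the diagonal, and in a chart
\begin{equation}\label{eq:kernel}
L_\RR(z,w)=-\frac1{2\pi i}\frac{dz\,dw}{(w-z)^2}+\text{holomorphic}.
\end{equation}
Since the Beurling transform is bounded, so is the operator
\[
\mathbf T_\RR:L^{0,1}\to L^{1,0},\qquad \mathbf T_\RR\ov\mu=\mathrm{p.v.}\iint_\RR L_\RR(\cdot,w)\wedge\ov{\mu(w)}.
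\]
Integration against the Bergman kernel of $\RR$ is the orthogonal projection $\mathbf P:L^{1,0}\to\A(\RR)$. The Schiffer operators and the restriction operator of $\Sigma$ are
\[
\mathbf T\ov\alpha=(\mathbf T_\RR\ov\alpha)|_\Sigma,\qquad \mathbf S\alpha=\mathbf P\alpha,\qquad \mathbf R\xi=\xi|_\Sigma
\qquad(\alpha\in\A(\Sigma),\ \xi\in\A(\RR)).
\]
Conjugate operators are defined by $\ov{\mathbf M}\,\ov\mu=\ov{\mathbf M\mu}$. The operator $\mathbf S^{\mathrm h}=\mathbf S\oplus\ov{\mathbf S}$ sends a form in $\Ah(\Sigma)$ to its orthogonal projection on $\Ah(\RR)$.

\begin{lemma}\label{le:U}
The operator
\[
\mathbf U:L^{1,0}\oplus\ov{\A(\RR)}\to L^{0,1}\oplus\A(\RR),\qquad
\mathbf U(\mu,\ov\eta)=(-\ov{\mathbf T}_\RR\mu+\ov\eta,\ \mathbf P\mu)
\]
is unitary, and
\begin{equation}\label{eq:graph}
\mathbf U(\mu,\ov\eta)=(\ov\nu,\xi)\quad\Longleftrightarrow\quad (\mu+\ov\nu)-(\xi+\ov\eta)\in B.
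\end{equation}
In this situation, if $\mu$ is holomorphic on $\Sigma$, then so is $\nu$.
\end{lemma}
\begin{proof}
We first recall two classical identities. For smooth $v$ we have $L_\RR\wedge\ov\partial v=-d_w(vL_\RR)$ away from $z$. So Stokes' theorem and \eqref{eq:kernel} give
\[
\mathbf T_\RR\ov\partial v\,(z)=\lim_{\epsilon\to0}\oint_{|w-z|=\epsilon}v(w)L_\RR(z,w)=-\partial v(z).
\]
This extends to $v\in W^{1,2}(\RR)$ by density. For $\eta\in\A(\RR)$ we have $L_\RR\wedge\ov\eta=\frac1{\pi i}d_w(\partial_z\mathscr G\;\ov\eta)$. The only singularity of $w\mapsto\partial_z\mathscr G$ is a simple pole at $z$, and $\oint_{|w-z|=\epsilon}(w-z)^{-1}d\ov w=0$. Hence the boundary term is $O(\epsilon)$ and $\mathbf T_\RR\ov\eta=0$.

It follows that
\[
\mathbf U(\partial v+\xi,\ov\eta)=(\ov\partial v+\ov\eta,\xi).
\]
Unitarity and \eqref{eq:graph} now follow from \eqref{eq:hodge} and \eqref{eq:balance}. If $\partial v$ is holomorphic on $\Sigma$, then $v$ is harmonic there, which gives the last claim.
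\end{proof}

\section{Scattering}\label{se:scattering}

\subsection{About this section}
We define compatibility and overfare in Section \ref{se:overfare}, and treat unitarity in Section \ref{se:unitarity}. Completeness takes two steps. In Section \ref{se:negligible} we show that finite negligibility is equivalent to the forms in $M$ being closed across $\Gamma$. In Section \ref{se:complete} we show that a single form in $M$ which is not closed produces an infinite-dimensional space of holomorphic ones. Examples follow in Sections \ref{se:curves} and \ref{se:example}.

\subsection{Overfare of one-forms}\label{se:overfare}
By a \emph{pair} we mean $(\omega,\zeta)\in\Ah(\Sigma)\times\Ah(\RR)$. We always write $\omega=\alpha+\ov\beta$ and $\zeta=\xi+\ov\eta$ with $\alpha,\beta,\xi,\eta$ holomorphic. The \emph{incoming} and \emph{outgoing data} of the pair are
\[
(\alpha,\ov\eta)\in\I:=\A(\Sigma)\oplus\ov{\A(\RR)}\qquad\text{and}\qquad(\ov\beta,\xi)\in\ov\I .
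\]

\begin{definition}\label{de:compatible}
A pair $(\omega,\zeta)$ is \emph{compatible} if
\begin{enumerate}
\item $\iint_\Sigma dh\wedge\omega=0$ for every matched $h$;
\item $\omega-\zeta$ is exact on $\Sigma$;
\item $\mathbf S^{\mathrm h}\omega=\zeta$.
\end{enumerate}
It is an \emph{overfare pair} if $\omega-\zeta|_\Sigma\in M$.
\end{definition}

The scattering equation is
\begin{equation}\label{eq:scattering}
\begin{pmatrix}\ov\beta\\ \xi\end{pmatrix}=\Sc\begin{pmatrix}\alpha\\ \ov\eta\end{pmatrix},
\qquad
\Sc=\begin{pmatrix}-\ov{\mathbf T}&\ov{\mathbf R}\\ \mathbf S&0\end{pmatrix}:\I\to\ov\I .
\end{equation}
When $\Sigma$ is the disjoint union of open sets $\Sigma_1$ and $\Sigma_2$, this is \eqref{eq:three}.

\begin{remark}
Let us check that Definition \ref{de:compatible} agrees with \cite[Definitions 3.10, 3.13]{SS2} when $\Gamma$ is a separating complex of quasicircles. Conditions (2) and (3) are the same as there.

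By Proposition \ref{pr:CNT} and the existence of overfare \cite[Section 2.8]{SS2}, the matched functions are those with $h|_{\Sigma_2}=\mathbf O_{1,2}(h|_{\Sigma_1})$. Their boundary values can be prescribed in $H^{1/2}$ independently on each curve. By Stokes' theorem, the integral in (1) is the sum, over both sides of every curve, of the pairings $L_{[\omega]}(h)=\lim_{r\to1}\int_{|z|=r}h\,\omega$ in collar coordinates. So (1) says that on each curve the two pairings are opposite. This is the condition $\mathbf O'[\omega|_{\Sigma_2}]=[\omega|_{\Sigma_1}]$ of \cite{SS2}.

If moreover $\Sigma_2$ is connected, the overfare pairs are those given by the exact overfare formula in \cite[Corollary 3.21]{SS2}.
\end{remark}

\subsection{Unitarity}\label{se:unitarity}

\begin{theorem}[Scattering matrix of a compact set]\label{th:unitary}
Let $\Gamma\subsetneq\RR$ be any compact set.
\begin{enumerate}
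\item Every compatible pair is an overfare pair, satisfies \eqref{eq:scattering}, and has
\[\|\alpha\|^2+\|\eta\|^2=\|\beta\|^2+\|\xi\|^2.\]
\item We have $\|\Sc\|\le1$, and $\Sc$ is unitary if and only if $\Gamma$ has zero area.
\end{enumerate}
\end{theorem}
\begin{proof}
The operator $\Sc$ is $\mathbf U|_\I$ followed by restriction of the first component to $\Sigma$. By Lemma \ref{le:U} it maps $\I$ to $\ov\I$, with norm at most one.

Let $(\omega,\zeta)$ be compatible. Then $\iint\theta\wedge\omega=0$ for $\theta\in M$. The same holds for $\theta\in B_0$, since $\omega$ is closed on $\Sigma$. By Lemma \ref{le:matched}(3), it holds for $\theta=d_\Sigma v$ whenever $v$ is smooth. Thus $\omega\in Z$. Condition (3) and \eqref{eq:hodge} now give $\omega-\zeta=du$ with $u\in W^{1,2}(\RR)$. By \eqref{eq:graph}, $\mathbf U(\alpha,\ov\eta)=(\ov\beta,\xi)$, and by Lemma \ref{le:matched}(2), $u|_\Sigma$ is matched. This proves (1).

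If $\Gamma$ has zero area, then $\Sc=\mathbf U|_\I$ is an isometry. Since $B$ is closed under conjugation, \eqref{eq:graph} shows that $\mathbf Ux=y$ if and only if $\mathbf U\ov y=\ov x$. So each $y\in\ov\I$ is the image of $\ov{\mathbf U\ov y}\in\I$, and $\Sc$ is unitary.

Conversely, let $\Sc$ be unitary. Then $\mathbf U\I=\ov\I$, so $\mathbf U$ intertwines the orthogonal projections onto these spaces. Given a smooth $v$, subtract from $dv$ its projection to $B_0$. The result lies in $B$, is harmonic on $\Sigma$, and equals $dv$ almost everywhere on $\Gamma$. By \eqref{eq:graph},
\[
\mathbf U(\alpha+1_\Gamma\partial v,0)=(\ov\beta+1_\Gamma\ov\partial v,0)
\]
for some $\alpha,\beta\in\A(\Sigma)$. Projecting to the orthogonal complements of $\I$ and $\ov\I$ gives $\mathbf U(1_\Gamma\partial v,0)=(1_\Gamma\ov\partial v,0)$. Hence $1_\Gamma\,dv\in B$, and Lemma \ref{le:area} applies.
\end{proof}

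\subsection{Finitely negligible sets}\label{se:negligible}
A \emph{coordinate rectangle} is a set $Q=[0,a]\times[0,b]$ in a holomorphic chart $z=x+iy$. Let $\F(Q)$ be the family of paths in $\F$ which lie in $Q$ and join its vertical sides. Clearly $\Mod\F(Q)\le b/a$.

\begin{definition}
The set $\Gamma$ is \emph{finitely negligible} if, for every coordinate rectangle,
\begin{equation}\label{eq:full}
\Mod\F(Q)=b/a.
\end{equation}
\end{definition}

\begin{proposition}\label{pr:glue}
The following are equivalent.
\begin{enumerate}
\item $\Gamma$ is finitely negligible.
\item Each point of $\Gamma$ is interior to a coordinate rectangle which satisfies \eqref{eq:full} and its analogue for the horizontal sides.
\item $\Gamma$ has zero area and $\N\subseteq W^{1,2}(\RR)$.
\item $M\subseteq Z$.
\end{enumerate}
\end{proposition}
\begin{proof}
In (3) it suffices to consider bounded real $u\in\N$. Indeed, suppose that $\Gamma$ has zero area and that the truncations of a real $u\in\N$ lie in $W^{1,2}(\RR)$. Their gradients are bounded in $L^2(\RR)$, and they are themselves bounded in $L^2$ of a disk in $\Sigma$. By the Poincar\'e inequality they are bounded in $W^{1,2}(\RR)$, so $u\in W^{1,2}(\RR)$.

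(1)$\Rightarrow$(2) follows by rotating the chart.

(2)$\Rightarrow$(3). Let $Q$ be as in (2), let $u\in\N$ be bounded and real, and let $\phi$ be a real smooth function supported in the interior of $Q$. For $t\in\mathbb R$ put $u_t=x+t\phi u$. Along almost every $\gamma\in\F(Q)$ the function $u_t$ is continuous, and by (P1) it satisfies \eqref{eq:ug} with $\rho=|\nabla u_t|$ on all subpaths contained in $\Sigma$. Since $\gamma^{-1}(\Gamma)$ is finite, it follows that $a\le\int_\gamma1_\Sigma|\nabla u_t|\,ds$. So \eqref{eq:full} gives
\[
\iint_{Q\cap\Sigma}|\nabla x+t\nabla(\phi u)|^2\,dA\ \ge\ ab\qquad\text{for all }t\in\mathbb R.
\]
The case $t=0$ shows that $Q\cap\Gamma$ has zero area. Equality therefore holds at $t=0$, and the term linear in $t$ must vanish:
\begin{equation}\label{eq:weak}
\iint_\Sigma(\phi\,\partial_xu+u\,\partial_x\phi)\,dA=0.
\end{equation}
The horizontal sides give the same identity for $\partial_y$. Thus $d_\Sigma u$ is the distributional differential of $u$ near each point of $\Gamma$.

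(3)$\Rightarrow$(1). Let $\rho\in L^2$ be admissible for $\F(Q)$ and zero outside $Q$. Choose $\epsilon>0$ so that $V=(-\epsilon,a+\epsilon)\times(0,b)$ lies in the chart. For $p\in V$ define
\[
u(p)=\min\Big\{1,\ \inf_\gamma\int_\gamma\rho\,ds\Big\},
\]
where $\gamma$ runs over the paths of $\F$ in $V$ from $\{x\le0\}$ to $p$, and $\inf\emptyset=\infty$. Then $u=0$ for $x\le0$, and $u=1$ for $x\ge a$ by admissibility. Since $\F$ is closed under concatenation and reversal, \eqref{eq:ug} holds for all paths of $\F$ in $V$.

Consequently $\phi u\in\N$ for every $\phi\in C_c^\infty(V)$. By (3) and (P1), $u\in W^{1,2}_{\mathrm{loc}}(V)$ and $|\nabla u|\le\rho$ almost everywhere. Hence $\int_0^a\rho(x,y)\,dx\ge1$ for almost every $y\in(0,b)$, and the Cauchy--Schwarz inequality gives $\iint\rho^2\ge b/a$.

(3)$\Rightarrow$(4). By Lemma \ref{le:matched}(1) we even have $M\subseteq B$.

(4)$\Rightarrow$(3). By Lemma \ref{le:matched}(3), $d_\Sigma\N\subseteq Z$. For smooth $v$ this gives $1_\Gamma dv=dv-d_\Sigma v\in Z$, so $\Gamma$ has zero area. Let $u\in\N$ be bounded and let $\phi$ be smooth and supported in a chart. Since $d_\Sigma(\phi u)\in Z$, its wedge products with $dy$ and $dx$ have integral zero. These are \eqref{eq:weak} and its analogue for $\partial_y$.
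\end{proof}

\subsection{Completeness}\label{se:complete}

\begin{lemma}\label{le:infinite}
If $M\not\subseteq Z$, then $H$ is infinite-dimensional.
\end{lemma}
\begin{proof}
We first show that $M\cap Z$ has infinite codimension in $M$. There is a real $u\in\N$ with $d_\Sigma u\notin Z$. Since $Z$ is closed, after truncation we may take $u$ bounded. Smooth functions vanishing near a given finite set are dense in $W^{1,2}(\RR)$. So the support of the non-zero distribution $d(d_\Sigma u)$ is infinite.

Choose any number of points in this support, and smooth functions $\phi_j$ with disjoint supports, equal to one near the respective points. The distributions $d(d_\Sigma(\phi_ju))$ are non-zero and have disjoint supports. Thus the forms $d_\Sigma(\phi_ju)\in M+B_0$ are linearly independent modulo $Z$. As $B_0\subseteq Z$, the claim follows.

Now suppose that $\dim H<\infty$. Let $M'$ consist of the elements of $M$ orthogonal to $\Ah(\RR)$. It has finite codimension in $M$ and is closed under conjugation. For $\omega=\alpha+\ov\beta\in M'$, \eqref{eq:hodge} gives $v\in W^{1,2}(\RR)$, unique up to a constant, with $\ov\partial v=\ov\beta$ on $\RR$. This $v$ is harmonic on $\Sigma$, and hence matched. We obtain a linear map
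\[
\Lambda:M'\to H,\qquad \Lambda\omega=\omega-d_\Sigma v=\alpha-1_\Sigma\,\partial v .
\]
If $\Lambda\omega=0$, then by \eqref{eq:balance}
\[
\|\alpha\|=\|1_\Sigma\,\partial v\|\le\|\partial v\|=\|\beta\|.
\]
If also $\Lambda\ov\omega=0$, the reverse inequality holds as well. In that case $\partial v=\alpha$ on all of $\RR$, so $\omega=dv\in Z$. But the conditions $\Lambda\omega=\Lambda\ov\omega=0$ define a subspace of finite codimension in $M$. This contradicts the first part of the proof.
\end{proof}

\begin{theorem}[Completeness of the scattering]\label{th:complete}
Let $\Gamma\subsetneq\RR$ be any compact set.
\begin{enumerate}
\item Suppose that $\Gamma$ is finitely negligible. Then $\Sc$ is unitary and $H=\{0\}$. The compatible pairs, the overfare pairs and the solutions of \eqref{eq:scattering} are the same. In particular, each element of $\I$ is the incoming datum of exactly one compatible pair.
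\item Suppose that $\Gamma$ is not finitely negligible. Then $H$ is infinite-dimensional. The incoming data of all compatible pairs are orthogonal to $H\oplus\{0\}$. For each $\theta\in H$, the pair $(\ov\theta,0)$ is an overfare pair with incoming datum zero and outgoing datum $(\ov\theta,0)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Proposition \ref{pr:glue}, $\Gamma$ has zero area and $M\subseteq B$. So $\Sc=\mathbf U|_\I$ is unitary, and $H=\{0\}$ by \eqref{eq:balance}. By \eqref{eq:graph}, a pair solves \eqref{eq:scattering} if and only if $\omega-\zeta\in B$.

Compatible pairs are overfare pairs by Theorem \ref{th:unitary}. Overfare pairs solve \eqref{eq:scattering} because $M\subseteq B$. Finally, let $\omega-\zeta\in B$. Then conditions (2) and (3) of Definition \ref{de:compatible} hold by \eqref{eq:hodge}. Condition (1) holds because $\omega\in Z$ and $M\subseteq B$.

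(2) Proposition \ref{pr:glue} and Lemma \ref{le:infinite} give $\dim H=\infty$. If $\theta\in H$ then $\ov\theta\in M$, so $(\ov\theta,0)$ is an overfare pair with the stated data. For a compatible pair we have $0=\iint\ov\theta\wedge\omega=\iint\ov\theta\wedge\alpha$, that is, $\alpha\perp\theta$.
\end{proof}

\subsection{Curves with complete scattering}\label{se:curves}
Let $\J_m$ be the set of $2^m$ closed dyadic arcs of generation $m$ in the unit circle, and let $\J=\bigcup_{m\ge3}\J_m$. For $J\in\J_m$ put
\[
W_J=\{w\in\disk:\dist(w,J)\le2^{2-m},\ 1-|w|\ge2^{-3-m}\}.
\]
The sets $W_J$, $J\in\J$, have bounded overlap.

\begin{lemma}\label{le:detour}
Let $g\geq 0$ be a Borel function on $\disk$, let $I\in\J_n$ with $n\ge3$, and let $p_1,p_2\in I$. There is a point $z\in\disk$ with $|z-p_i|\le2^{2-n}$ for $i=1,2$, such that
\[
\int_{[p_1,z]}g\,ds+\int_{[z,p_2]}g\,ds\le C\sum_{\substack{J\in\J,\ J\subseteq I\\ J\cap\{p_1,p_2\}\ne\emptyset}}\|g\|_{L^2(W_J)},
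\]
where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
Let $p_I$ be the midpoint of $I$, and let $\Delta$ be the disk with centre $(1-2^{-n-1})p_I$ and radius $2^{-n-2}$. For $p\in I$ and $z\in\Delta$ we have $|z-p|\le2^{2-n}$ and $1-|z|\ge2^{-n-2}$. So $|w-p|\le16(1-|w|)$ on the convex hull $V_p$ of $\Delta\cup\{p\}$.

In polar coordinates about $p$, we see that the average of $\int_{[p,z]}g\,ds$ over $z\in\Delta$ is at most $C\iint_{V_p}g(w)|w-p|^{-1}dA$. For $m\geq n$, choose $J\in\J_m$ with $p\in J\subseteq I$. The part of $V_p$ where $2^{1-m}<|w-p|\le2^{2-m}$ lies in $W_J$. By the Cauchy--Schwarz inequality it contributes at most $C\|g\|_{L^2(W_J)}$. Sum over $m$ and over $p=p_1,p_2$, and choose a point $z$ at which the average is not exceeded.
\end{proof}

Condition \eqref{eq:JS} below is the shadow condition of \cite{JS}, written in terms of the Riemann map.

\begin{proposition}\label{pr:holder}
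Let $f$ be a conformal map of $\disk$ onto the interior of a Jordan curve $\Gamma\subset\mathbb C$. If
\begin{equation}\label{eq:JS}
\sum_{J\in\J}(\diam f(J))^2<\infty,
\end{equation}
then \eqref{eq:full} holds for every rectangle in $\mathbb C$. Condition \eqref{eq:JS} holds if $f$ is H\"older continuous.
\end{proposition}
\begin{proof}
After a rigid motion, $Q=[0,a]\times[0,b]$. Let $\rho\in L^2$ be admissible for $\F(Q)$ and zero outside $Q$. Put
\[
g=(\rho\circ f+1)|f'|\in L^2(\disk),\qquad c_J=\|g\|_{L^2(W_J)},\qquad \sigma_y=[0,a]\times\{y\}.
\]
Since $\sum c_J^2<\infty$, we have
\[
\int_0^b\sum_{f(J)\cap\sigma_y\neq\emptyset}c_J\,dy\le\sum_Jc_J\diam f(J)<\infty.
\]
Fix $y\in(0,b)$ for which the integrand is finite, and fix $n\ge3$.

Travel along $\sigma_y$ from left to right. Stop at the first point, at or after the current position, which lies in $f(I)$ for an arc $I\in\J_n$ not yet used. Go from there to the last point of $\sigma_y\cap f(I)$ along the image under $f$ of the broken line in Lemma \ref{le:detour}. Mark $I$ as used, and repeat. When there is no such stopping point, continue to the end of $\sigma_y$.

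The image of a used arc contains no point of $\sigma_y$ beyond the current position. So the open segments travelled between detours miss $\Gamma$. There are at most $2^n$ detours, each meeting $\Gamma$ only at its ends. They are rectifiable because $g\ge|f'|$. Thus the resulting path is in $\F$.

By uniform continuity of $f$, for large $n$ this path stays in the open horizontal strip containing the interior of $Q$. It then has a subpath in $\F(Q)$, and so
\[
1\le\int_{\sigma_y}\rho\,ds+C\sum_{m\ge n}\ \sum_{J\in\J_m,\ f(J)\cap\sigma_y\ne\emptyset}c_J .
\]
Letting $n\to\infty$ gives $\int_{\sigma_y}\rho\,ds\ge1$ for almost every $y$. Hence $\iint\rho^2\ge b/a$.

If $f$ is H\"older continuous, the quasihyperbolic distance in $f(\disk)$ is exponentially integrable, by a theorem of Smith and Stegenga \cite{SmSt}. Equivalently, $\iint_\disk|f'|^2(1-|z|)^{-2\epsilon}dA<\infty$ for some $\epsilon>0$. Lemma \ref{le:detour} with $g=|f'|$ and Minkowski's inequality give
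\[
\Big(\sum_{I\in\J_n}(\diam f(I))^2\Big)^{1/2}
\le C\sum_{m\ge n}\Big(\sum_{J\in\J_m}\|f'\|_{L^2(W_J)}^2\Big)^{1/2}\le C_f\,2^{-\epsilon n},
\]
which implies \eqref{eq:JS}.
\end{proof}

Say that a Jordan curve in $\RR$ \emph{has a H\"older side} if some neighbourhood of it has a conformal embedding in $\mathbb C$ under which the Riemann map onto its interior is H\"older continuous. Every quasicircle has this property.

\begin{corollary}\label{co:curves}
The conclusions of Theorem \ref{th:complete}(1) hold if $\Gamma$ is a compact set of finite length. They also hold if $\Gamma$ is a finite union of disjoint Jordan curves, each of which is rectifiable or has a H\"older side. No assumption on the components of $\RR\setminus\Gamma$ is needed.
\end{corollary}
\begin{proof}
A set of finite one-dimensional Hausdorff measure meets almost every horizontal segment of a rectangle in a finite set, which gives \eqref{eq:full}. The second claim follows from this, Proposition \ref{pr:holder}, and the local criterion in Proposition \ref{pr:glue}(2).
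\end{proof}

\subsection{A removable curve with incomplete scattering}\label{se:example}
Compact planar sets of $\sigma$-finite length are CNED, conformally removable, and removable for continuous $W^{1,2}$ functions; see \cite{N1}. We now show that none of these properties implies completeness. The idea is to hide a Cantor set from one side by forcing approaching paths to oscillate. This device appears, for another purpose, in work of Y.~R.-Y.~Zhang \cite{Z}.

\begin{theorem}\label{th:example}
There is a Jordan curve of $\sigma$-finite length in the Riemann sphere which is not finitely negligible. For this curve $\Sc$ is unitary, but the conclusions of Theorem \ref{th:complete}(2) hold.
\end{theorem}
\begin{proof}
Choose disjoint open intervals $G_j\subset(-1,2)$ with dense union, whose lengths $r_j<1$ satisfy
\begin{equation}\label{eq:small}
\sum_j\frac{2\pi}{\log(1/r_j)}<\frac12 .
\end{equation}
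Let $E=[-1,2]\setminus\bigcup G_j$ and $D(x)=\dist(x,E)$. Let $\delta_m$ be the largest length of a component of $\{x\in\mathbb R:D(x)\le2^{-m}\}$. Since $E$ is compact and nowhere dense, $\delta_m\to0$.

Define a continuous function $\psi:\mathbb R\to\mathbb R$, zero outside $(0,1/2)$, as follows. On $[2^{-m-1},2^{-m}]$, $m\geq1$, it is piecewise linear with values in $[0,2\delta_m]$, vanishes at the ends, and swings between $0$ and $2\delta_m$ at least $1/\delta_m$ times. The shear $\Psi(x,y)=(x+\psi(y),y)$ extends to a homeomorphism of the sphere. Put
\[
\Gamma=\Psi(\{y=D(x)\})\cup\{\infty\},\qquad\Omega=\Psi(\{y>D(x)\}).
\]
Then $\Gamma$ is a Jordan curve contained in countably many lines together with $\infty$. So it has $\sigma$-finite length and zero area.

We claim that no rectifiable path in $\Omega$ tends to a point of the real axis. Given such a path and a large $m$, consider its tail after the last time at height $2^{-m}$. On this tail $x-\psi(y)$ stays in one component of $\{D\le2^{-m}\}$, and so varies by at most $\delta_m$. The tail passes through all heights in $[2^{-m-1},2^{-m}]$, and each swing of $\psi$ forces $x$ to change by at least $\delta_m$. Thus the tail has length at least $1$. Since the tails shrink to the endpoint, this contradicts rectifiability.

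Now let $\gamma\in\F$ join the top of $Q=[0,1]\times[-1,1]$ to the bottom within $Q$. Let $t_0$ be the first time it meets the real axis. On some interval $(t_0-\epsilon,t_0)$ it avoids $\Gamma$, and so lies in one component of $\{y>0\}\setminus\Gamma$. By the claim, this component is not $\Omega$. It is therefore $\Psi(\{x\in G,\ 0<y<D(x)\})$ for a component $G$ of $\mathbb R\setminus E$. It follows that $\gamma(t_0)\in\ov G\cap[0,1]$, so $G=G_j$ for some $j$.

Hence $\gamma$ crosses the annulus with radii $r_j$ and $1$ about the midpoint of $G_j$. By subadditivity and \eqref{eq:small}, the family of all such $\gamma$ has modulus less than $1/2$. The full modulus is $1/2$, so $\Gamma$ is not finitely negligible.
\end{proof}

\section{The period mapping}\label{se:period}

\subsection{Assumptions in this section}
Let $\Gamma$ be a non-empty finite union of disjoint Jordan curves, with no regularity assumed. Suppose that $\Sigma$ is the disjoint union of open sets $\Sigma_1$ and $\Sigma_2$, which lie on opposite sides of each curve. The period map of \cite[Section 4.2]{SS2} is
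\[
\mathbf\Upsilon:\ov{\A(\Sigma_1)}\oplus\A(\RR)\to\A(\Sigma_1)\oplus\ov{\A(\RR)},\qquad
(\ov\alpha,\tau)\mapsto(-\mathbf T_{1,1}\ov\alpha+\mathbf R_1\tau,\ \ov{\mathbf S}_1\ov\alpha).
\]
Here $\mathbf T_{1,1}$, $\mathbf R_1$ and $\mathbf S_1$ are the operators $\mathbf T$, $\mathbf R$ and $\mathbf S$ of the open set $\Sigma_1$. Thus $\ov{\mathbf\Upsilon}$ is itself a scattering matrix, namely that of the compact set $\RR\setminus\Sigma_1$.

\subsection{The strict Grunsky inequality}
For a bounded Jordan domain $\Omega\subset\mathbb C$, let $\mathbf T_\Omega:\ov{\A(\Omega)}\to\A(\Omega)$ be its Schiffer operator in the sphere. Up to isometries, this is the Grunsky operator of the Riemann map. We use the classical theorem that $\|\mathbf T_\Omega\|<1$ if and only if $\partial\Omega$ is a quasicircle; see \cite[Section 9.4]{P} and \cite[Section 5]{SSsurvey}.

\begin{theorem}\label{th:period}
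We have $\|\mathbf\Upsilon\|\le1$. The inequality is strict if and only if every component of $\Sigma_1$ is simply connected and bounded by a quasicircle.
\end{theorem}
\begin{proof}
The bound is Theorem \ref{th:unitary}(2), and the sufficiency of the condition is \cite[Theorem 4.3]{SS2}. Assume that $\|\mathbf\Upsilon\|<1$. Let $\Omega$ be a component of $\Sigma_1$, and let $X$ be the compact bordered surface with interior $\Omega$.

If $\Omega$ is not simply connected, then $X$ carries a smooth closed form which is not exact. Subtracting its projection to $dW^{1,2}(X)$, we obtain a non-zero $\theta\in\Ah(\Omega)$ orthogonal to $dv$ for all $v\in C^\infty(\RR)$. So $\ast\theta=\alpha+\ov\beta$, extended by zero, lies in $Z$. Let $\xi+\ov\eta$ be its projection to $\Ah(\RR)$. By \eqref{eq:graph}, $\mathbf U(\alpha,\ov\eta)=(\ov\beta,\xi)$. These vectors are non-zero, and $\alpha$ and $\beta$ vanish outside $\Sigma_1$. Hence $\|\mathbf\Upsilon\|=1$, a contradiction.

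So $\ov\Omega$ is a closed topological disk. It lies in a single chart, by which we identify $\Omega$ with a bounded Jordan domain. By \eqref{eq:kernel}, the compression of $\mathbf T_{1,1}$ to $\Omega$ differs from $\mathbf T_\Omega$ by an integral operator with bounded kernel, which is compact. Thus the contraction $\mathbf T_\Omega$ has essential norm less than one.

If its norm were one, the norm would be attained at some $\ov g\,d\ov z\neq0$. Since the Beurling transform is an isometry, we would then have
\[
\iint_\Omega\frac{\ov{g(w)}}{(w-z)^2}\,dA(w)=0\qquad\text{for }z\notin\ov\Omega .
\]
Expanding at infinity shows that $g$ is orthogonal to all polynomials. These are dense in the Bergman space of a Jordan domain \cite[Chapter I]{G}, so $g=0$. Therefore $\|\mathbf T_\Omega\|<1$, and $\partial\Omega$ is a quasicircle.
\end{proof}

\end{document}
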